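\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\db}[1]{(\!({#1})\!)}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Span}{Span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Four-point functions and the irreducible weak modules for the fixed point subalgebra $V_L^{+}$ of a lattice vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a non-degenerate even lattice and $V_L^{+}$ the subalgebra of the lattice vertex algebra $V_L$ fixed by the lift $\theta$ of $-1$. Tanabe classified the irreducible weak $V_L^{+}$-modules by means of extensive computer calculations. We give a short proof of his theorem that needs no computer and treats all lattices at once. Using the symmetry of four-point functions, we show that every weak $V_L^{+}$-module embeds in the direct sum of a weak $V_L$-module and a weak $\theta$-twisted $V_L$-module. The argument applies to any vertex algebra with an involution that negates a Heisenberg vector, without any grading or finiteness condition.
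\end{abstract}

\tableofcontents

\section{Introduction}\label{section:introduction}

Let $V$ be a vertex algebra on which a finite group $G$ acts by automorphisms. A $g$-twisted $V$-module with $g\in G$ restricts to a module for the fixed point subalgebra $V^G$, and orbifold theory predicts that every irreducible $V^G$-module occurs in one of these restrictions (cf.\ \cite{DVVV}). A classical test case is the vertex algebra $V_L$ of a non-degenerate even lattice $L$, together with the involution $\theta$ that lifts $-1$. Its fixed point subalgebra is denoted by $V_L^{+}$. For the Leech lattice, this is one of the two summands of the moonshine module \cite{FLM}.

For positive definite $L$, the prediction was confirmed with the Zhu algebra by Dong and Nagatomo \cite{DN} in rank one and by Abe and Dong \cite{AD} in any rank. There are now general theorems as well, for vertex operator algebras subject to rationality or $C_2$-cofiniteness conditions \cite{DRX,Riesen}. They do not apply when $L$ is not positive definite, because the weights of $V_L^{+}$ are then unbounded below. In that case the Zhu algebra detects only the $\N$-graded modules, whose classification was completed by Yamskulna \cite{Yamskulna}, and $V_L^{+}$ itself is not among them. One has to work with weak modules, on which no grading is imposed. The irreducible ones were determined by Tanabe.

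\begin{theorem}[{\cite[Theorem 1.1]{Tanabe}}]\label{theorem:classification}
Let $L\neq 0$ be a non-degenerate even lattice of finite rank. The following weak $V_L^{+}$-modules are irreducible, and every irreducible weak $V_L^{+}$-module is isomorphic to exactly one of them:
\begin{enumerate}
\item $V_{\lambda+L}^{\pm}$, where $\lambda+L\in L^{\perp}/L$ and $2\lambda\in L$;
\item $V_{\lambda+L}\cong V_{-\lambda+L}$, one for each pair $\pm\lambda+L\in L^{\perp}/L$ with $2\lambda\notin L$;
\item $V_L^{T_\chi,\pm}$, where $T_\chi$ is an irreducible $\hat L/P$-module whose central character satisfies $\chi(\kappa)=-1$.
\end{enumerate}
\end{theorem}

Here $L^{\perp}$ is the dual lattice, the $V_{\lambda+L}$ and the $V_L^{T_\chi}$ are the usual untwisted and $\theta$-twisted modules for $V_L$, and the superscripts $\pm$ indicate the eigenspaces of $\theta$. The remaining symbols are recalled in Section~\ref{section:preliminary}.

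The proof in \cite{Tanabe} (see also \cite{Tanabe1}) starts from relations in $V_L^{+}$ found by computer algebra. It uses them to locate an irreducible module for the Heisenberg orbifold $M(1)^{+}$ inside a weak $V_L^{+}$-module, and it analyses extension groups and intertwining operators for $M(1)^{+}$, with separate computations according to the norm of a vector. The purpose of this paper is to replace all of this by the following general result. We write $V^{\pm}=\{a\in V\mid \theta a=\pm a\}$.

\begin{theorem}\label{theorem:embedding}
Let $V$ be a vertex algebra and $\theta$ an automorphism of $V$ of order $2$. Assume that there are $h\in V^{-}$ and an even integer $\ell\geq0$ such that
\begin{align}\label{eq:h}
z^{\ell}Y(h,z)h\in\vac+zV[[z]].
\end{align}
Then every weak $V^{+}$-module $M$ is a direct sum $M^{0}\oplus M^{1}$ of submodules such that $M^{0}$ embeds in a weak $V$-module and $M^{1}$ embeds in a weak $\theta$-twisted $V$-module.
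\end{theorem}

For $V=V_L$, condition \eqref{eq:h} holds with $\ell=2$ and $h=\beta(-1)\vac$, where $\beta\in\C\otimes_{\Z}L$ has norm $1$. Theorem~\ref{theorem:classification} then follows from Dong's classification of the irreducible untwisted and twisted modules for $V_L$ itself. We use no earlier result on modules for $V_L^{+}$ or $M(1)^{+}$, so the positive definite case is reproved along the way.

The idea is as follows. For $a,b\in V^{-}$, the operators $Y(a,x_1)$ and $Y(b,x_2)$ do not act on $M$. The Taylor series of $(x_1-x_2)^kY(a,x_1)Y(b,x_2)$ along $x_1=x_2$ does act, for large $k$, because $Y(a,z)b$ has coefficients in $V^{+}$. The main task is to show that this Taylor series comes from a Laurent series in $x_1^{1/2}$ and $x_2^{1/2}$. To this end we insert two more vectors of $V^{-}$. The resulting four-point function factors through $V^{+}$ in three ways, one for each pairing of the points. If it is a sum of monomials $x_1^{r_1}x_2^{r_2}x_3^{r_3}x_4^{r_4}$, then the factorizations force every $r_i+r_j$ with $i\neq j$ to be an integer, and hence
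\begin{align*}
2r_1=(r_1+r_2)+(r_1+r_3)-(r_2+r_3)\in\Z .
\end{align*}
The same three factorizations show that it is such a sum. They imply that the pole order of the $n$-th Taylor coefficient is $o(n)$ (Lemma~\ref{lemma:growth}), and this is slow enough for Newton interpolation to terminate (Lemma~\ref{lemma:interpolation}). A twisted or untwisted $V$-module is then built from its correlation functions.

The work closest to ours in method is that of Riesen \cite{Riesen} on the relative $C_2$-quotient of an orbifold. He regroups a regularized product of fields along its invariant subsets, and he adjoins auxiliary pairs of fields whose leading coefficient is the vacuum. Both devices are used below. In his setting, the definition of the quotient supplies a bound that is uniform in the Taylor coefficient. A weak module comes with no such bound, and Lemmas~\ref{lemma:growth} and~\ref{lemma:interpolation} serve to produce one. The passage from correlation functions to a module is the familiar reconstruction procedure of field theory (cf.\ \cite{GG}), and Lemma~\ref{lemma:pairs} is a standard argument of quantum Galois theory (cf.\ \cite{DM,DRY}).

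Section~\ref{section:preliminary} collects standard facts on vertex algebras and states Dong's theorem. Section~\ref{section:two-point} contains the four-point argument. In Section~\ref{section:construction} we construct the $V$-modules and prove Theorem~\ref{theorem:embedding}, and in Section~\ref{section:proof} we deduce Theorem~\ref{theorem:classification}. Section~\ref{section:notation} is a table of symbols.

\section{Preliminary}\label{section:preliminary}

We refer to \cite{FLM,Kac,LL} for the basic theory of vertex algebras. All vector spaces are over $\C$, and $\N=\{0,1,2,\ldots\}$. Throughout, $V$, $\theta$ and $h$ are as in Theorem~\ref{theorem:embedding}, and $Da=a_{-2}\vac$. Vectors in $V^{+}$ are called \emph{even}, vectors in $V^{-}$ are called \emph{odd}, and both are called \emph{homogeneous}.

For a vector space $U$ we put $U\db{x_1,\ldots,x_n}=U[[x_1,\ldots,x_n]][x_1^{-1},\ldots,x_n^{-1}]$. A power $(x+z)^r$ is expanded in non-negative powers of $z$. For tuples of variables $z$ and $t$ and a single variable $y$, we abbreviate $(y+z_1,\ldots,y+z_n)$ to $y+z$ and $(ye^{t_1},\ldots,ye^{t_n})$ to $ye^{t}$. Two elementary facts will be used repeatedly.
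\begin{itemize}
\item[(F1)] Distinct exponentials $e^{r\cdot t}=e^{r_1t_1+\cdots+r_nt_n}$ are linearly independent, also when the coefficients are taken in $U$. Hence a series $f(x)=\sum_r f_rx^r$ with finitely many terms of each total degree is determined by $f(ye^t)$. In particular, $f\in U\db{x_1^{1/2},\ldots,x_n^{1/2}}$ is determined by its Taylor expansion $f(y+z)$.
\item[(F2)] A non-zero polynomial factor can be cancelled in $U\db{x_1^{1/2}}\cdots\db{x_n^{1/2}}$, since this is a vector space over the field $\C\db{x_1^{1/2}}\cdots\db{x_n^{1/2}}$.
\end{itemize}

\begin{definition}\label{definition:module}
Let $\epsilon\in\{0,1\}$. Put $\eta(a)=0$ for even $a$ and $\eta(a)=\epsilon/2$ for odd $a$. A \emph{weak $\theta^{\epsilon}$-twisted $V$-module} is a vector space $W$ with a linear map $a\mapsto Y_W(a,x)=\sum_n a_nx^{-n-1}$, $a_n\in\operatorname{End}W$, such that $Y_W(\vac,x)=\id_W$ and, for all homogeneous $a,b$ and all $w\in W$,
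\begin{align}\label{eq:truncation}
Y_W(a,x)w\in x^{\eta(a)}W\db{x}
\end{align}
and
\begin{align}\label{eq:jacobi}
&x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y_W(a,x_1)Y_W(b,x_2)w
-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)Y_W(b,x_2)Y_W(a,x_1)w\nonumber\\
&\qquad=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)\Big(\frac{x_2+x_0}{x_1}\Big)^{\eta(a)}Y_W(Y(a,x_0)b,x_2)w .
\end{align}
For $\epsilon=0$ the automorphism plays no role, and we speak of a \emph{weak module}.
\end{definition}

The next lemma is a well-known reformulation of the Jacobi identity (cf.\ \cite{Li,DoyonLM}).

\begin{lemma}\label{lemma:jacobi}
Assume that $Y_W$ satisfies \eqref{eq:truncation}. Let $a,b$ be homogeneous and let $q$ be a polynomial with $q(x_0)Y(a,x_0)b\in V[[x_0]]$. Put $E(x_1,x_2)=q(x_1-x_2)Y_W(a,x_1)Y_W(b,x_2)w$. Then \eqref{eq:jacobi} multiplied by $q(x_0)$ is equivalent to the two identities
\begin{align}
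E(x_1,x_2)&=q(x_1-x_2)Y_W(b,x_2)Y_W(a,x_1)w,\label{eq:locality}\\
E(x_2+x_0,x_2)&=Y_W(q(x_0)Y(a,x_0)b,x_2)w.\label{eq:associativity}
\end{align}
The same holds when $a$, $b$ and $q$ are power series in auxiliary variables.
\end{lemma}

\begin{proof}
After multiplication by $q(x_0)$, the right side of \eqref{eq:jacobi} has no negative powers of $x_0$, so the residue in $x_0$ gives \eqref{eq:locality}. If \eqref{eq:locality} holds, then $E\in x_1^{\eta(a)}x_2^{\eta(b)}W\db{x_1,x_2}$, and $q(x_0)$ times the left side of \eqref{eq:jacobi} is
\begin{align*}
x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)E(x_1,x_2)
=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)\Big(\frac{x_2+x_0}{x_1}\Big)^{\eta(a)}E(x_2+x_0,x_2).
\end{align*}
This equals $q(x_0)$ times the right side exactly when \eqref{eq:associativity} holds.
\end{proof}

For homogeneous $a,b$, let $k(a,b)$ be the least even $k\in\N$ with $z^kY(a,z)b\in V[[z]]$. Then $k(a,b)=k(b,a)$ by skew symmetry, $k(a,\vac)=0$, and $k(h,h)=\ell$. Let $A=(a_1,\ldots,a_n)$ and $B=(b_1,\ldots,b_m)$ be tuples of homogeneous vectors, possibly empty, and let $AB$ be their concatenation. We define
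\begin{align*}
\Delta_A(x)&=\prod_{i<j}(x_i-x_j)^{k(a_i,a_j)},&
Q_{A,B}(x,x')&=\prod_{i,j}(x_i-x'_j)^{k(a_i,b_j)},\\
R_A(x,\xi)&=\prod_{i}(\xi-x_i)^{2k(a_i,h)},&
X_A(z)&=\Delta_A(z)Y(a_1,z_1)\cdots Y(a_n,z_n)\vac .
\end{align*}
The polynomial $R_A$ is homogeneous and monic in $\xi$. We denote its degree by $\rho_A$. A family of series indexed by tuples is called \emph{symmetric} if it is unchanged when the entries and the variables are permuted simultaneously.

\begin{lemma}\label{lemma:X}
The series $X_A(z)$ belong to $V[[z_1,\ldots,z_n]]$, are symmetric, and satisfy
\begin{align}
X_A(\xi+z)&=e^{\xi D}X_A(z),\label{eq:X-translation}\\
X_{AB}(\xi+z,z')&=Q_{A,B}(\xi+z,z')\,Y(X_A(z),\xi)X_B(z'),\label{eq:X-product}\\
X_{A,h,h}(z,\xi,\xi)&=R_A(z,\xi)X_A(z).\label{eq:X-hh}
\end{align}
\end{lemma}

\begin{proof}
By locality, the order of the factors in $\cY(x)=\Delta_A(x)Y(a_1,x_1)\cdots Y(a_n,x_n)$ is irrelevant. Hence $\cY(x)$ maps $V$ to $V\db{x_1,\ldots,x_n}$, and $X_A(z)=\cY(z)\vac$ is a symmetric power series. Translation covariance gives \eqref{eq:X-translation}.

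The coefficient of any monomial in $z$ in $\cY(\xi+z)$ is a field in $\xi$ that is local with every vertex operator, and $\cY(\xi+z)\vac=e^{\xi D}X_A(z)$. Such a field is determined by its value on $\vac$ \cite[Theorem 4.4]{Kac}, so $\cY(\xi+z)=Y(X_A(z),\xi)$. Substituting $x=\xi+z$ in $X_{AB}(x,z')=Q_{A,B}(x,z')\cY(x)X_B(z')$ gives \eqref{eq:X-product}.

Finally $X_{h,h}(0,0)=\vac$ by \eqref{eq:h}, so \eqref{eq:X-hh} follows from \eqref{eq:X-product} for the tuples $(h,h)$ and $A$.
\end{proof}

We turn to lattices, following \cite{FLM}. Let $L\neq0$ be a non-degenerate even lattice with bilinear form $\langle\ ,\ \rangle$, and let $\fh=\C\otimes_{\Z}L$. Let $\hat L$ be the central extension of $L$ by a group $\langle\kappa\rangle$ of order $2$ with commutator map $\kappa^{\langle\alpha,\beta\rangle}$. The isometry $-1$ lifts to involutions of $\hat L$ and of $V_L$, both written $\theta$, and we put $P=\{\theta(a)a^{-1}\mid a\in\hat L\}$. Each coset $\lambda+L\in L^{\perp}/L$ gives a weak $V_L$-module $V_{\lambda+L}$. Each irreducible $\hat L/P$-module $T_\chi$ whose central character satisfies $\chi(\kappa)=-1$ gives a $\theta$-twisted $V_L$-module $V_L^{T_\chi}$. All these spaces have countable dimension.

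For a module $W$, let $W\circ\theta$ denote the space $W$ with the vertex operators $Y_W(\theta a,x)$. One has $V_{\lambda+L}\circ\theta\cong V_{-\lambda+L}$. If $W$ is $V_L^{T_\chi}$, or $V_{\lambda+L}$ with $2\lambda\in L$, then $W$ carries an involution $\theta$ with $\theta Y_W(a,x)=Y_W(\theta a,x)\theta$, and $W^{\pm}$ are its eigenspaces. The only classification result that we use is the following.

\begin{theorem}[Dong {\cite[Theorem 3.1]{Dong1}, \cite{Dong2}}]\label{theorem:Dong}
Up to isomorphism, the irreducible weak $V_L$-modules are the $V_{\lambda+L}$, and the irreducible weak $\theta$-twisted $V_L$-modules are the $V_L^{T_\chi}$. Different cosets $\lambda+L$, and different characters $\chi$, give non-isomorphic modules.
\end{theorem}

\begin{remark}
We quote Theorem~\ref{theorem:Dong} for weak modules, as is done in \cite[Section 1]{Tanabe}. Its proof rests on a decomposition into Fock spaces for the Heisenberg algebra, and some accounts, such as \cite{BK}, assume a grading. We recall why an irreducible weak $\theta^\epsilon$-twisted module $W$ has this decomposition in any case (cf.\ \cite[Section 3]{DLM}). For $\alpha\in L$ and $\beta\in\fh$, the operator $Y_\alpha=Y_W(e^\alpha,x)$ satisfies $[\beta(m),Y_\alpha]=\langle\beta,\alpha\rangle x^mY_\alpha$ and
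\begin{align*}
x\frac{d}{dx}Y_\alpha=\sum_{m<0}x^{-m}\alpha(m)Y_\alpha+\sum_{m\geq0}x^{-m}Y_\alpha\alpha(m)-\frac{\epsilon}{2}\langle\alpha,\alpha\rangle Y_\alpha .
\end{align*}
Let $w\neq0$. Then $Y_\alpha w\neq0$ because $V_L$ is simple; let $w'x^s$ be its lowest term. If $w$ is an eigenvector of $\beta(m)$ with $m\geq0$, then so is $w'$, with the same eigenvalue when $m>0$. If $\fh(m)w=0$ for all $m>n$, then the coefficient of $x^{s-n}$ in the differential equation gives $\alpha(n)w'=0$ for $n>0$, and $\alpha(0)w'\in\C w'$ for $n=0$. Let $\alpha$ run over a basis of $L$, lower $n$, and repeat. We reach a non-zero vector that is killed by all positive modes and, if $\epsilon=0$, is an eigenvector of $\fh(0)$. It generates $W$. By the commutator formula, the positive modes therefore act locally nilpotently on $W$ and the zero modes act semisimply, so $W$ is a direct sum of Fock spaces.
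\end{remark}

\section{Two-point functions of odd vectors on a weak $V^{+}$-module}\label{section:two-point}

In this section and the next, $M$ is a weak $V^{+}$-module. We call a tuple $A$ \emph{neutral} if the number of its odd entries is even. In this case $X_A(z)$ has coefficients in $V^{+}$, and for $w\in M$ we define
\begin{align}\label{eq:G}
G_A(y;t)w=Y_M(X_A(z),y)w\big|_{z_i=y(e^{t_i}-1)}\in M\db{y}[[t_1,\ldots,t_n]].
\end{align}
It stands in for the undefined expression $\Delta_A(x)Y_M(a_1,x_1)\cdots Y_M(a_n,x_n)w$ at the point $x=y+z=ye^t$. The series $G_A$ are symmetric. Our goal is Proposition~\ref{proposition:two-point}, which recovers a series in $x_1^{1/2},x_2^{1/2}$ from $G_{a,b}$.

\begin{lemma}\label{lemma:G}
Let $A$ and $B$ be neutral and let $w\in M$.
\begin{enumerate}
\item $G_A(y;s+t)=G_A(ye^s;t)$.
\item $G_{A,h,h}(y;t,s,s)=y^{\rho_A}R_A(e^t,e^s)\,G_A(y;t)$.
\item The series $Q_{A,B}(ye^t,y'e^{t'})\,G_A(y;t)G_B(y';t')w$ does not change when the operators $G_A(y;t)$ and $G_B(y';t')$ are interchanged. It belongs to $M\db{y,y'}[[t,t']]$, and its value at $y'=y$ is $G_{AB}(y;t,t')w$.
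\end{enumerate}
\end{lemma}

\begin{proof}
With $\xi=y(e^s-1)$ we have $y(e^{s+t_i}-1)=\xi+ye^s(e^{t_i}-1)$. So (1) follows from \eqref{eq:X-translation} and $Y_M(e^{\xi D}v,y)=Y_M(v,y+\xi)$. Part (2) follows from \eqref{eq:X-hh}.

For (3), put $q(x_0)=Q_{A,B}(x_0+z,z')$. By \eqref{eq:X-product},
\begin{align*}
q(x_0)Y(X_A(z),x_0)X_B(z')=X_{AB}(x_0+z,z')\in V^{+}[[x_0,z,z']],
\end{align*}
so Lemma~\ref{lemma:jacobi} applies to the $V^{+}$-module $M$. By \eqref{eq:locality}, the two operators in
\begin{align*}
Q_{A,B}(y+z,y'+z')\,Y_M(X_A(z),y)Y_M(X_B(z'),y')w
\end{align*}
may be interchanged, so this series lies in $M\db{y,y'}[[z,z']]$. By \eqref{eq:associativity} at $x_0=0$, its value at $y'=y$ is $Y_M(X_{AB}(z,z'),y)w$. Now substitute $z_i=y(e^{t_i}-1)$ and $z'_j=y'(e^{t'_j}-1)$.
\end{proof}

For the rest of the section we fix $a,b\in V^{-}$ and $w\in M$, and we put $S=\{a,b,h\}$. For a pair $A\in S^2$ let $\Psi_A(y,\sigma)=G_A(y;\sigma,-\sigma)$. By Lemma~\ref{lemma:G}~(1),
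\begin{align}\label{eq:Psi}
G_A(y;s+\sigma,s-\sigma)=\Psi_A(ye^s,\sigma).
\end{align}
For $n\in\N$, let $\nu(n)$ be the least $N\in\N$ such that, for every $A\in S^2$, the coefficients of $\sigma^0,\ldots,\sigma^n$ in $\Psi_A(y,\sigma)w$ lie in $y^{-N}M[[y]]$. The function $\nu$ is finite and non-decreasing.

For four points we use the linear coordinates $s_0,s_1,s_2,s_3$ given by
\begin{align}\label{eq:coordinates}
t_1&=s_0+s_1+s_2+s_3,& t_3&=s_0-s_1+s_2-s_3,\nonumber\\
t_2&=s_0+s_1-s_2-s_3,& t_4&=s_0-s_1-s_2+s_3.
\end{align}
By Lemma~\ref{lemma:G}~(1), for $C\in S^4$ we can write
\begin{align}\label{eq:g}
G_C(y;t)w=\sum_{d\in\Z}y^de^{ds_0}g_{C,d}(s_1,s_2,s_3),\qquad g_{C,d}\in M[[s_1,s_2,s_3]].
\end{align}
The variables $s_1,s_2,s_3$ correspond to the three pairings of the four points.

\begin{lemma}\label{lemma:channels}
Let $C\in S^4$, $d\in\Z$ and $i\in\{1,2,3\}$. Consider a monomial of degree $n$ in the two variables among $s_1,s_2,s_3$ other than $s_i$. Its coefficient in $g_{C,d}$ is a finite sum of terms $ue^{(p-q)s_i}$, where $u\in M$, $p,q\in\Z$, and
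\begin{align*}
p+q=d,\quad p\geq-\nu(l),\quad q\geq-\nu(m)\quad\text{for some $l,m\in\N$ with $l+m=n$.}
\end{align*}
In particular, $|p-q|\leq d+2\nu(n)$.
\end{lemma}

\begin{proof}
Interchanging $t_2$ with $t_3$ interchanges $s_1$ with $s_2$, and interchanging $t_2$ with $t_4$ interchanges $s_1$ with $s_3$. Since the $G_C$ are symmetric, we may assume $i=1$. Write $C=AB$ with $A,B\in S^2$, and expand
\begin{align*}
Q_{A,B}(ye^{\sigma},ye^{-\sigma},y'e^{\tau},y'e^{-\tau})\,\Psi_A(y,\sigma)\Psi_B(y',\tau)w
=\sum_{p,q,l,m}u_{pqlm}\,y^p(y')^q\sigma^l\tau^m .
\end{align*}
The factor $Q_{A,B}$ contains no negative powers of $y,y',\sigma,\tau$. Hence $u_{pqlm}=0$ for $q<-\nu(m)$. By Lemma~\ref{lemma:G}~(3) we may let $\Psi_A$ act first, so $u_{pqlm}=0$ for $p<-\nu(l)$ as well. By \eqref{eq:Psi} and the last assertion of Lemma~\ref{lemma:G}~(3),
\begin{align*}
g_{C,d}=\sum_{l,m\in\N}\ \sum_{p+q=d}u_{pqlm}\,e^{(p-q)s_1}(s_2+s_3)^l(s_2-s_3)^m .
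\end{align*}
The final inequality follows from $|p-q|=d-2\min\{p,q\}$.
\end{proof}

\begin{lemma}\label{lemma:growth}
There is a constant $c$ such that $\nu(n)\leq c(n+1)^{3/4}$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Let $\rho=\max_{A\in S^2}\rho_A$. By the order of a power series we mean the least total degree of its monomials. Suppose that $y^d\sigma^{j}$ occurs in $\Psi_A(y,\sigma)w$, where $A\in S^2$ and $j\leq n$. Then the coefficient of $y^d$ in $G_A(y;t)w$ has order at most $n$. The scalar series $R_A(e^t,e^s)$ has order $\rho_A$. So Lemma~\ref{lemma:G}~(2) shows that, for $C=(A,h,h)$, the series $g_{C,d+\rho_A}$ contains a monomial of degree at most $n+\rho$.

The two smallest of the three exponents of this monomial add up to at most $\frac23(n+\rho)$. By Lemma~\ref{lemma:channels}, we get $d+\rho_A\geq-\nu(l)-\nu(m)$ for some $l,m$ with $l+m\leq\frac23(n+\rho)$. Therefore
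\begin{align}\label{eq:recursion}
\nu(n)\leq\rho+\max\big\{\nu(l)+\nu(m)\ \big|\ l,m\in\N,\ l+m\leq\tfrac23(n+\rho)\big\}.
\end{align}

Put $\gamma=2(3/8)^{3/4}=(27/32)^{1/4}<1$. Choose $n_0\in\N$ such that $\frac23(n+\rho)+2\leq\frac34(n+1)$ for $n\geq n_0$, and let $c=\max\{\nu(n_0),\rho/(1-\gamma)\}$. The assertion is clear for $n\leq n_0$. For $n>n_0$, the integers $l,m$ in \eqref{eq:recursion} are less than $n$, so induction and concavity give
\begin{align*}
\nu(l)+\nu(m)\leq 2c\Big(\frac{l+m+2}{2}\Big)^{3/4}\leq\gamma c(n+1)^{3/4}.
\end{align*}
Since $\rho\leq(1-\gamma)c$, the assertion for $n$ follows from \eqref{eq:recursion}.
\end{proof}

\begin{lemma}\label{lemma:interpolation}
Let $C\in S^4$. Then $g_{C,d}=0$ for all sufficiently negative $d$. Every $g_{C,d}$ is a finite sum of terms $ue^{m_1s_1+m_2s_2+m_3s_3}$ with $u\in M$ and $m_1,m_2,m_3\in\Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:growth} there is a constant $c'$ with $2\nu(2j)\leq j/2+c'$ for all $j\in\N$. Fix $d$, and list the elements of $d+2\Z$ as $\mu_0,\mu_1,\ldots$ in order of non-decreasing absolute value. Then $|\mu_j|\geq j$ for all $j$. The Newton polynomials
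\begin{align*}
\Pi_j(\zeta)=(\zeta-\mu_0)(\zeta-\mu_1)\cdots(\zeta-\mu_{j-1})\qquad(j\in\N)
\end{align*}
form a basis of $\C[\zeta]$, and $\Pi_j$ vanishes at every $\mu\in d+2\Z$ with $|\mu|<j$. Write $\partial_i=\partial/\partial s_i$ and put
\begin{align*}
v(j_1,j_2,j_3)=\big(\Pi_{j_1}(\partial_1)\Pi_{j_2}(\partial_2)\Pi_{j_3}(\partial_3)g_{C,d}\big)(0,0,0)\in M .
\end{align*}

Suppose that $v(j_1,j_2,j_3)\neq0$, and let $j=j_i$ be the largest of the three indices. Only monomials of degree at most $2j$ in the two variables other than $s_i$ contribute to this vector. Hence one of the terms $ue^{(p-q)s_i}$ of Lemma~\ref{lemma:channels}, with $n\leq2j$, has $\Pi_j(p-q)\neq0$. This gives
\begin{align*}
j\leq|p-q|\leq d+2\nu(2j)\leq d+j/2+c',
\end{align*}
so $j\leq2(d+c')$.

Let $J\in\N$ satisfy $J>2(d+c')$. The multiples of $\Pi_J$ are spanned by the $\Pi_j$ with $j\geq J$. Thus all derivatives of $\Pi_J(\partial_i)g_{C,d}$ vanish at the origin, which means that
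\begin{align*}
\Pi_J(\partial_i)g_{C,d}=0\qquad(i=1,2,3).
\end{align*}
If $d<-c'$, we may take $J=0$ and obtain $g_{C,d}=0$. In general, $\Pi_J$ has simple integer roots, so $g_{C,d}$ is a finite sum of joint eigenvectors of $\partial_1,\partial_2,\partial_3$ with integer eigenvalues. These are the exponentials in the statement.
\end{proof}

\begin{proposition}\label{proposition:two-point}
For all $a,b\in V^{-}$ and $w\in M$, there is a series
\begin{align*}
f\in M\db{x_1,x_2}\oplus(x_1x_2)^{1/2}M\db{x_1,x_2}
\end{align*}
such that $G_{a,b}(y;t_1,t_2)w=f(ye^{t_1},ye^{t_2})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:interpolation} and Lemma~\ref{lemma:G}~(2), the powers of $y$ in $G_A(y;t)w$ are bounded below for each $A\in S^2$. So there is an $N$ with $\nu(n)\leq N$ for all $n$.

Take $C=(a,b,h,h)$. By \eqref{eq:g} and Lemma~\ref{lemma:interpolation},
\begin{align*}
G_C(y;t)w=\sum_{r}u_r\,y^{r_1+r_2+r_3+r_4}e^{r\cdot t}\qquad(r\in\C^4,\ u_r\in M),
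\end{align*}
with finitely many terms for each power of $y$. Let $u_r\neq0$ and $d=r_1+r_2+r_3+r_4$. By \eqref{eq:coordinates}, the coefficient of $s_1$ in $r\cdot t$ is $(r_1+r_2)-(r_3+r_4)$. By (F1) and Lemma~\ref{lemma:channels}, it equals $p-q$ for some integers $p,q\geq-N$ with $p+q=d$. Hence $r_1+r_2=p$ and $r_3+r_4=q$. The variables $s_2$ and $s_3$ give the other two pairings, and we conclude that
\begin{align}\label{eq:pair-sums}
r_i+r_j\in\Z\quad\text{and}\quad r_i+r_j\geq-N\qquad\text{for all }i\neq j.
\end{align}

Now set $t_3=t_4=s$ and compare the coefficients of $e^{\rho_{a,b}s}$ in Lemma~\ref{lemma:G}~(2). Since $R_{a,b}$ is monic of degree $\rho_{a,b}$ in its last variable,
\begin{align*}
G_{a,b}(y;t_1,t_2)w=\sum_{r_3+r_4=\rho_{a,b}}u_r\,(ye^{t_1})^{r_1}(ye^{t_2})^{r_2}.
\end{align*}
In every non-zero term, \eqref{eq:pair-sums} shows that $2r_1=(r_1+r_3)+(r_1+r_4)-\rho_{a,b}$ is an integer not less than $-2N-\rho_{a,b}$. The same holds for $2r_2$, and $r_1+r_2\in\Z$. Thus $f=\sum_{r_3+r_4=\rho_{a,b}}u_rx_1^{r_1}x_2^{r_2}$ has the required form.
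\end{proof}

\section{Twisted and untwisted $V$-modules containing a weak $V^{+}$-module}\label{section:construction}

In this section we prove Theorem~\ref{theorem:embedding}. We first extend Proposition~\ref{proposition:two-point} to any number of points.

\begin{lemma}\label{lemma:Phi}
For each neutral tuple $A$ of length $n$, there is a unique linear map $\Phi_A(x):M\to M\db{x_1^{1/2},\ldots,x_n^{1/2}}$ such that $\Phi_A(ye^t)=G_A(y;t)$, or equivalently
\begin{align}\label{eq:Phi-Taylor}
\Phi_A(y+z)=Y_M(X_A(z),y).
\end{align}
The maps $\Phi_A$ are symmetric, and for neutral $A$ and $B$ they satisfy
\begin{align}
\Phi_{AB}(x,x')&=Q_{A,B}(x,x')\,\Phi_A(x)\Phi_B(x'),\label{eq:Phi-product}\\
\Phi_{A,h,h}(x,\xi,\xi)&=R_A(x,\xi)\,\Phi_A(x).\label{eq:Phi-hh}
\end{align}
In particular, $\Phi_{h,h}(\xi,\xi)=\id_M$.
\end{lemma}

\begin{proof}
Uniqueness follows from (F1). We have $\Phi_{\varnothing}=\id_M$ and $\Phi_v(x)=Y_M(v,x)$ for $v\in V^{+}$, and Proposition~\ref{proposition:two-point} gives $\Phi_{a,b}$ for $a,b\in V^{-}$.

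Suppose that $\Phi_A$ and $\Phi_B$ exist, and let $w\in M$. The series $Q_{A,B}\Phi_A(x)\Phi_B(x')w$ and $Q_{A,B}\Phi_B(x')\Phi_A(x)w$ have finitely many terms of any given total degrees in $x$ and in $x'$. By Lemma~\ref{lemma:G}~(3), they agree after the substitution $x=ye^t$, $x'=y'e^{t'}$. Hence they are equal by (F1). The exponents of $x'$ are bounded below in the first series, and those of $x$ are bounded below in the second. By the last assertion of Lemma~\ref{lemma:G}~(3), their common value is $\Phi_{AB}(x,x')w$.

Up to a permutation, every neutral tuple is a concatenation of even vectors and pairs of odd vectors. So all $\Phi_A$ exist and \eqref{eq:Phi-product} holds. Symmetry and \eqref{eq:Phi-hh} follow by (F1) from the corresponding properties of $G_A$.
\end{proof}

For $a,b\in V^{-}$, write $\Phi_{a,b}=\Phi_{a,b}^0+\Phi_{a,b}^1$, where $\Phi_{a,b}^{\epsilon}$ takes values in $(x_1x_2)^{\epsilon/2}M\db{x_1,x_2}$. For $\epsilon=0,1$ we define
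\begin{align}\label{eq:M-epsilon}
M^{\epsilon}=\{w\in M\mid\Phi_{a,b}^{1-\epsilon}(x_1,x_2)w=0\text{ for all }a,b\in V^{-}\}.
\end{align}

\begin{lemma}\label{lemma:splitting}
The spaces $M^0$ and $M^1$ are submodules, and $M=M^0\oplus M^1$. If $M$ is a $V^{+}$-submodule of a weak $\theta^\epsilon$-twisted $V$-module, then $M=M^\epsilon$.
\end{lemma}

\begin{proof}
Let $a,b\in V^{-}$ and $v\in V^{+}$. By \eqref{eq:Phi-product} and symmetry, $\Phi_{a,b}(x)$ and $Y_M(v,x')$ commute after multiplication by a non-zero polynomial. The same is then true of $\Phi^{1-\epsilon}_{a,b}(x)$ and $Y_M(v,x')$, so $M^\epsilon$ is a submodule by (F2).

Apply \eqref{eq:Phi-product} to the three pairings of $(a,b,h,h)$. It shows that the four exponents of any monomial of $\Phi_{a,b,h,h}$ are congruent modulo $\Z$. By (F2), it follows that $\Phi_{a,b}^{1-\epsilon}(x)\Phi_{h,h}^{\epsilon}(x')w=0$ for all $w\in M$. In other words, $\Phi_{h,h}^{\epsilon}(x')w$ has its coefficients in $M^\epsilon$. The identity
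\begin{align*}
w=\Phi_{h,h}^0(\xi,\xi)w+\Phi_{h,h}^1(\xi,\xi)w
\end{align*}
now gives both $M=M^0+M^1$ and $M^0\cap M^1=0$.

If $M$ lies in a weak $\theta^\epsilon$-twisted $V$-module $W$, then $(x_1-x_2)^{k(a,b)}Y_W(a,x_1)Y_W(b,x_2)$ satisfies \eqref{eq:Phi-Taylor}, by \eqref{eq:associativity} and \eqref{eq:X-translation}. So it coincides with $\Phi_{a,b}$ on $M$, and $\Phi_{a,b}^{1-\epsilon}=0$.
\end{proof}

From now on we assume $M=M^\epsilon$, and we use $\eta$ as in Definition~\ref{definition:module}. By \eqref{eq:Phi-product}, the exponents of $x_i$ in $\Phi_A(x)$ lie in $\eta(a_i)+\Z$. For neutral $A$ we define
\begin{align*}
F_A(x)w=\frac{\Phi_A(x)w}{\Delta_A(x)}\in M\db{x_1^{1/2},\ldots,x_n^{1/2}}\big[(x_i-x_j)^{-1}\ \big|\ i<j\big],
\end{align*}
and for all other tuples we put $F_A=0$. Let $\iota F_A$ be the series obtained by expanding each $(x_i-x_j)^{-1}$ with $i<j$ in non-negative powers of $x_j$.

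\begin{lemma}\label{lemma:F}
\begin{enumerate}
\item The $F_A$ are symmetric, and linear in each entry of a fixed parity.
\item For $v\in V^{+}$ we have $\iota F_{A,v}(x,x')=\iota F_A(x)Y_M(v,x')$. In particular, $F_{A,\vac}=F_A$.
\item For homogeneous $a$ and $w\in M$, the exponents of $x'$ in $\iota F_{A,a}(x,x')w$ have a lower bound that is independent of $A$.
\item For homogeneous $a,b$, $k=k(a,b)$ and $j\in\N$,
\begin{align*}
\frac1{j!}\frac{\partial^j}{\partial x_1^j}\Big((x_1-x_2)^kF_{a,b,B}(x_1,x_2,x')\Big)\Big|_{x_1=x_2}=F_{a_{k-1-j}b,\,B}(x_2,x').
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The Taylor expansion $f(x)\mapsto f(y+z)$ is injective and turns $x_i-x_j$ into $z_i-z_j$. It commutes with derivatives and with setting two variables equal. By \eqref{eq:Phi-Taylor}, it therefore suffices to prove (1) and (4) with $X_A/\Delta_A$ in place of $F_A$. Then (1) holds because $X_A/\Delta_A$ is symmetric and has the expansion $Y(a_1,z_1)\cdots Y(a_n,z_n)\vac$. For (4), note that $X_{a,b}(\zeta,0)=\sum_{j\geq0}\zeta^ja_{k-1-j}b$. So \eqref{eq:X-product} gives
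\begin{align*}
\frac{X_{a,b,B}(\xi+\zeta,\xi,z')}{Q_{(a,b),B}(\xi+\zeta,\xi,z')}=\sum_{j\geq0}\zeta^j\,Y(a_{k-1-j}b,\xi)X_B(z')
\end{align*}
in $V\db{\xi}[[\zeta,z']]$. Taking the coefficient of $\zeta^j$ and dividing by $\Delta_B(z')$ proves (4).

Part (2) follows from \eqref{eq:Phi-product}, and it implies (3) for even $a$. Let $a$ be odd and $(A,a)$ neutral. Let $-N$ be a lower bound for the exponents in $\Phi_{a,h}w$. By \eqref{eq:Phi-product} for the tuples $(A,h)$ and $(a,h)$, the exponents of the variable $x'$ attached to $a$ in $\Phi_{A,a,h,h}w$ are at least $-N$. By \eqref{eq:Phi-hh}, $\Phi_{A,a}(x,x')w$ is the coefficient of $\xi^{\rho_{A,a}}$ in $\Phi_{A,a,h,h}(x,x',\xi,\xi)w$, so it obeys the same bound. The expansion of $1/\Delta_{A,a}$ contains no negative powers of $x'$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:embedding}]
By Lemma~\ref{lemma:splitting}, we may assume $M=M^\epsilon$. Let $\cU$ be the unital associative algebra generated by symbols $a(n)$, for homogeneous $a$ and $n\in\eta(a)+\Z$, subject only to linearity in $a\in V^{+}$ and in $a\in V^{-}$. Put $a(x)=\sum_na(n)x^{-n-1}$. By Lemma~\ref{lemma:F}~(1), there is a linear map $\pi:\cU\otimes M\to M$ with
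\begin{align*}
\pi\big(a_1(x_1)\cdots a_n(x_n)\otimes w\big)=\iota F_{a_1,\ldots,a_n}(x_1,\ldots,x_n)w\qquad(n\in\N).
\end{align*}
Define a $\cU$-module by
\begin{align*}
W=(\cU\otimes M)/K,\qquad K=\{\omega\in\cU\otimes M\mid\pi(u\omega)=0\text{ for all }u\in\cU\},
\end{align*}
and let $Y_W(a,x)$ be the action of $a(x)$. The maps $\omega\mapsto\pi(u\omega)$ separate the elements of $W$. So an identity between operators on $W$ can be checked after inserting it into the series $\iota F$, with arbitrary entries to its left and right.

The map $M\to W$, $w\mapsto1\otimes w$, is injective because $\pi(1\otimes w)=w$. It intertwines $Y_M(v,x)$ and $Y_W(v,x)$ for $v\in V^{+}$ by Lemma~\ref{lemma:F}~(2). It remains to show that $W$ is a weak $\theta^\epsilon$-twisted $V$-module. By Lemma~\ref{lemma:F}~(1) and (2), $Y_W(\vac,x)=\id_W$.

Let $a,b$ be homogeneous and $k=k(a,b)$. The denominator of $(x_1-x_2)^kF_{A,a,b,B}(x',x_1,x_2,x'')$ does not contain $x_1-x_2$. Its expansion therefore does not depend on the order of the adjacent variables $x_1,x_2$, and symmetry gives
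\begin{align}\label{eq:W-locality}
(x_1-x_2)^kY_W(a,x_1)Y_W(b,x_2)=(x_1-x_2)^kY_W(b,x_2)Y_W(a,x_1).
\end{align}

Let $W'$ be the space of vectors of $W$ that satisfy \eqref{eq:truncation} for all homogeneous $a$. It contains $M$ by Lemma~\ref{lemma:F}~(3). Applying \eqref{eq:W-locality} to $\omega\in W'$ gives a series whose exponents are bounded below in both variables. Multiplying by the expansion of $(x_1-x_2)^{-k}$ in non-negative powers of $x_2$, we see that the coefficients of $Y_W(b,x_2)\omega$ lie in $W'$. Since $M$ generates $W$, we get $W'=W$.

Finally, for $(x_1-x_2)^kF_{A,a,b,B}$ the expansion $\iota$ commutes with $\partial/\partial x_1$ and with setting $x_1=x_2$, again because these variables are adjacent and $x_1-x_2$ is not in the denominator. Thus Lemma~\ref{lemma:F}~(1) and (4) give \eqref{eq:associativity} with $q(x_0)=x_0^k$. Together with \eqref{eq:W-locality} and Lemma~\ref{lemma:jacobi}, this proves \eqref{eq:jacobi}.
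\end{proof}

\section{Proof of Theorem \ref{theorem:classification}}\label{section:proof}

We first prepare the proof of irreducibility and inequivalence. A \emph{$\theta$-pair} $(W,\phi)$ consists of a weak $\theta^\epsilon$-twisted $V$-module $W$, where $\epsilon\in\{0,1\}$, and a linear map $\phi:W\to W$ with $\phi^2=\id_W$ and $\phi Y_W(a,x)=Y_W(\theta a,x)\phi$ for all $a\in V$. We write $W^{\phi}$ for the space of fixed vectors. The pair is \emph{simple} if $W\neq0$ and the only $\phi$-stable submodules of $W$ are $0$ and $W$.

\begin{lemma}\label{lemma:pairs}
If $(W,\phi)$ is a simple $\theta$-pair, then $W^{\phi}$ is an irreducible weak $V^{+}$-module. Its isomorphism class determines $\epsilon$ and the isomorphism class of $(W,\phi)$.
\end{lemma}

\begin{proof}
Let $(W,\phi)$ be any $\theta$-pair and $U$ a $V^{+}$-submodule of $W^\phi$. Put $V\cdot U=\Span_{\C}\{a_nu\mid a\in V,\ u\in U,\ n\in\frac12\Z\}$. For $w\in U$, the right side of \eqref{eq:associativity} vanishes in $W/(V\cdot U)$. By (F1) and (F2), so does $Y_W(a,x_1)Y_W(b,x_2)w$. Hence $V\cdot U$ is a $V$-submodule. It is $\phi$-stable, and $(V\cdot U)^\phi=U$ because odd vectors map $U$ into the $(-1)$-eigenspace of $\phi$.

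Now let $(W,\phi)$ be simple. If $W^\phi=0$, then $V^{-}$ acts as zero, which contradicts \eqref{eq:h} and \eqref{eq:associativity}. If $U\neq0$, then $V\cdot U=W$, so $U=W^\phi$. Thus $W^\phi$ is irreducible. It determines $\epsilon$ by Lemma~\ref{lemma:splitting}.

Let $(W_1,\phi_1)$ and $(W_2,\phi_2)$ be simple pairs with the same $\epsilon$, and let $U\subset W_1\oplus W_2$ be the graph of an isomorphism $W_1^{\phi_1}\to W_2^{\phi_2}$. The stable submodule $(V\cdot U)\cap W_i$ of $W_i$ has no non-zero fixed vector, so it is zero. Hence both projections $V\cdot U\to W_i$ are injective. Their images are non-zero and stable, so both are isomorphisms of pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:classification}]
Take $V=V_L$ and $h=\beta(-1)\vac$, where $\beta\in\fh$ and $\langle\beta,\beta\rangle=1$. Then \eqref{eq:h} holds with $\ell=2$.

The modules in (1) and (3) are the fixed spaces of the pairs $(V_{\lambda+L},\pm\theta)$ and $(V_L^{T_\chi},\pm\theta)$, which are simple by Theorem~\ref{theorem:Dong}. For $2\lambda\notin L$, consider $V_{\lambda+L}\oplus(V_{\lambda+L}\circ\theta)$ with $\phi(w_1,w_2)=(w_2,w_1)$. The second summand is isomorphic to $V_{-\lambda+L}$, so the summands are irreducible and non-isomorphic. As $\phi$ interchanges them, the pair is simple. Its fixed space is the diagonal, which is isomorphic to both $V_{\lambda+L}$ and $V_{-\lambda+L}$ as a $V_L^{+}$-module. By Lemma~\ref{lemma:pairs}, all modules in the list are irreducible.

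By Theorem~\ref{theorem:Dong}, the pairs attached to different members of the list have non-isomorphic underlying modules, except for the couples $(W,\theta)$ and $(W,-\theta)$ in (1) and (3). An isomorphism between these two would be an automorphism of $W$ that anticommutes with $\theta$. This is impossible, since $W$ is irreducible of countable dimension and so has only scalar endomorphisms. By Lemma~\ref{lemma:pairs}, the modules in the list are pairwise non-isomorphic.

Finally, let $M$ be an irreducible weak $V_L^{+}$-module. By Theorem~\ref{theorem:embedding}, it lies in a weak $\theta^\epsilon$-twisted $V_L$-module $W$ for some $\epsilon$, and we may assume that $M$ generates $W$. By Zorn's lemma there is a $V_L$-submodule $W_0$ that is maximal subject to $W_0\cap M=0$. Any larger submodule meets $M$, hence contains $M$, hence equals $W$. So $W/W_0$ is irreducible and contains a copy of $M$. By Theorem~\ref{theorem:Dong}, it is isomorphic to some $V_{\lambda+L}$ or $V_L^{T_\chi}$. As a $V_L^{+}$-module, each of these is the direct sum of one or two members of the list. Therefore $M$ is isomorphic to a member of the list.
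\end{proof}

\begin{remark}
Theorem~\ref{theorem:embedding} does not require $M$ to be irreducible. Weak $V_L$-modules and weak $\theta$-twisted $V_L$-modules are completely reducible (\cite[Theorem 3.16]{DLM}, \cite{Dong2}). Hence every weak $V_L^{+}$-module embeds in a direct sum of the modules in Theorem~\ref{theorem:classification}, and so it is completely reducible. This recovers the main theorem of \cite{Tanabe2}.
\end{remark}

\section{Notation}\label{section:notation}

\begin{tabular}{lp{9.5cm}}
$h$ & an odd vector satisfying \eqref{eq:h}.\\
$\eta(a)$ & $0$ for even $a$, and $\epsilon/2$ for odd $a$.\\
$k(a,b)$ & the least even $k\in\N$ with $z^kY(a,z)b\in V[[z]]$.\\
$A,B,C$ & tuples of homogeneous vectors.\\
$\Delta_A,Q_{A,B},R_A$ & the products of differences defined before Lemma~\ref{lemma:X}.\\
$\rho_A$ & the degree of $R_A$.\\
$X_A(z)$ & $\Delta_A(z)Y(a_1,z_1)\cdots Y(a_n,z_n)\vac$.\\
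$G_A(y;t)$ & $Y_M(X_A(z),y)$ at $y+z=ye^t$, see \eqref{eq:G}.\\
$\Psi_A(y,\sigma)$ & $G_A(y;\sigma,-\sigma)$.\\
$\nu(n)$ & the pole order in $y$ of the series $\Psi_A(y,\sigma)w$, $A\in S^2$, modulo $\sigma^{n+1}$.\\
$g_{C,d}$ & the part of degree $d$ of a four-point function, see \eqref{eq:g}.\\
$\Phi_A(x)$ & the series with $\Phi_A(ye^t)=G_A(y;t)$.\\
$F_A(x)$ & $\Phi_A(x)/\Delta_A(x)$.\\
$M^0,M^1$ & the untwisted and twisted parts of $M$, see \eqref{eq:M-epsilon}.
\end{tabular}

\end{document}
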